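# Heterogeneous multidimensional games by counting requests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruyère, Hautem and Raskin proved that games whose objective is a DNF or CNF combination of window mean-payoff, Inf, Sup, LimInf and LimSup constraints are EXPTIME-complete, and that exponential memory is necessary and sufficient for both players. We give an elementary proof of the whole theorem, including its explicit running time. A direct shortcutting argument turns the game into a safety game, so the only algorithm needed is backward search. The only result used without proof is the EXPTIME-hardness of countdown games, from which we reduce.

## 1. The theorem

An *arena* is a finite directed graph $(V,E)$ in which every vertex has a successor and belongs to player 1 or player 2. The owner of the current vertex chooses the next edge. A *play* is an infinite path and a *history* is a finite path. Player 1 wins a play if it lies in the objective $\Omega$, and player 2 wins otherwise. The *memory* of a strategy is the number of states of a finite-state machine implementing it.

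Edges carry vectors of integer weights. An *atom* specifies a dimension, a relation ${\sim}\in\{<,\le,\ge,>\}$ and a rational $\nu$. It imposes one of the following conditions on the weights $x_0,x_1,\dots$ of the play in that dimension.

- $\mathsf{Inf}$, $\mathsf{Sup}$, $\mathsf{LimInf}$, $\mathsf{LimSup}$: respectively $\inf x_t\sim\nu$, $\sup x_t\sim\nu$, $\liminf x_t\sim\nu$, $\limsup x_t\sim\nu$.
- $\mathsf{WMP}(\lambda)$: for every $t$ there is $\ell\in\{1,\dots,\lambda\}$ with $(x_t+\dots+x_{t+\ell-1})/\ell\sim\nu$.

Each atom has its own dimension, and numbers are written in binary. As in [1], we make every threshold $0$: if $\nu=a/b$ with $b>0$, replace each weight $x$ by $bx-a$. We also assume ${\sim}\in\{\ge,>\}$. Otherwise, negate the weights and exchange $\mathsf{Inf}$ with $\mathsf{Sup}$ and $\mathsf{LimInf}$ with $\mathsf{LimSup}$.

Let $W\ge1$ bound the absolute values of the resulting weights, let $\lambda\ge1$ bound the window sizes, and put $K=\max(2,\lambda^2W)$.

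**Theorem 1** (Bruyère, Hautem, Raskin [1]). *Consider games with objective*
$$\Omega=\bigcup_{k=1}^d\bigcap_{m=1}^n\Omega_{k,m}\qquad\text{or}\qquad\Omega=\bigcap_{k=1}^d\bigcup_{m=1}^n\Omega_{k,m},$$
*where the $\Omega_{k,m}$ are atoms.*

**(a)** *From each vertex, one of the players has a winning strategy with exponential memory. The winner and such a strategy can be computed in time*
$$O\big(n^{d(d+2)}\,|V|^{d+1}\,|E|\,K^{nd(d+2)}\big).$$
*For an intersection of $n$ atoms, the winning sets can be computed in time $O(|V|\,|E|\,K^{2n})$.*

**(b)** *Deciding the winner is EXPTIME-complete, already for an intersection of two $\mathsf{WMP}$ atoms.*

**(c)** *Each player may need exponential memory, already for intersections.*

Running times count operations on numbers of polynomial length. The bounds in [1] are written with $\lambda^2W$ in place of $K$. The two differ only when $\lambda=W=1$, where base $2$ is needed in [1] too, since that construction stores a bit per atom. The PSPACE and polynomial fragments studied in [1] are separate results and are not treated here.

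### Previous proofs

The proof in [1] reduces the game to a Rabin game with $d$ pairs. It then invokes Borel determinacy [2], and the ranking algorithm of Piterman and Pnueli [3] together with the memory bounds for Rabin and Streett games. The lower bounds are taken from Chatterjee, Doyen, Randour and Raskin [4].

The main difficulty lies in the Rabin step. With one $\mathsf{LimSup}$ and one $\mathsf{LimInf}$ atom per term, Theorem 1 itself says that Rabin games can be solved in time $f(d)\,|V|^{d+1}|E|$. Any self-contained proof must therefore establish this bound.

The usual analysis of the classical recursive algorithm [5, 6] gives an exponent of about $2d$, which is too large. Recent solvers [7, 8] are faster, and [8] handles arbitrary Boolean combinations of Büchi conditions, but they add the theory of universal trees.

Closest to our approach is the work of Brázdil, Chatterjee, Kučera and Novotný on consumption games [9]. Their results give essentially the counter bound $dN$ of Lemma 3 below, and the resulting safety game. They first obtain a bound of about $d!\,N$. They then lower it by an induction over partially specified resource vectors, which they describe as "somewhat tricky".

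### What is new

The contribution is the proof, and its new step is the argument for Lemma 2. That lemma is a counterpart of the finite reload property of [9]. We prove it directly, by cutting cycles out of an *arbitrary* winning strategy. The argument needs no determinacy theorem, no finite-memory theorem, no preliminary bound and no induction on $d$. As a result, Theorem 1 follows without rankings, nested fixed points or appearance records.

The other ingredients are known ideas, and all are proved below.

- Reducing to safety by counting was used for parity games in [10].
- Lemma 4 is the edge-splitting argument of Gimbert and Zielonka [11] and Kopczyński [12].
- The window monitor and the use of countdown games come from [4], and the product construction follows [1].
- The memory example is in the style of Fijalkow and Horn [13].

## 2. Requests and grants

Let $H$ be an arena with at most $N$ vertices and $M$ edges. Call its players the *server* and the *client*. For each $k\in\{1,\dots,d\}$ we are given two disjoint sets of edges, the *$k$-requests* and the *$k$-grants*.

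A play is *fair* if, for every $k$, it has finitely many $k$-requests or infinitely many $k$-grants. The server wins exactly the fair plays. (This is a Streett condition.)

For a server strategy $\sigma$ from $v$, a *$\sigma$-history* or *$\sigma$-play* is one that starts at $v$ and follows $\sigma$. Fairness does not depend on finite prefixes. Hence, if $\sigma$ is winning, so is its continuation after any $\sigma$-history.

A $k$-request in a play or history is *early* if no $k$-grant precedes it. A move is *early* if it is an early $k$-request for some $k$. Let $r_k(\sigma)\in\mathbb N\cup\{\infty\}$ be the supremum, over all $\sigma$-plays, of the number of early $k$-requests.

**Lemma 2** (shortcutting). *If the server wins from $v$ with $\sigma$, then he wins from $v$ with a strategy $\sigma'$ such that $r_k(\sigma')\le\min(r_k(\sigma),dN)$ for all $k$.*

*Proof.* The *type* of a history consists of its last vertex and the set of indices $k$ for which it contains a $k$-grant. Call a $\sigma$-history *saturated* if no $\sigma$-history extending it has the same type and more early moves.

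Every $\sigma$-history extends, possibly trivially, to a saturated one of the same type. Otherwise we could extend it forever, gaining an early move each time. The resulting $\sigma$-play would have infinitely many early $k$-requests for some $k$. It would then have no $k$-grant and be unfair.

The strategy $\sigma'$ keeps an imaginary $\sigma$-history $h$, initially just $v$. It plays what $\sigma$ prescribes at $h$, and it appends every real move of either player to $h$. In addition, at the start and after each early real move, it extends $h$ to a saturated history of the same type.

The real history and $h$ always have the same type. So $\sigma'$ is well defined, and a real move is an early $k$-request in the real play exactly when it is one in the imaginary play. Therefore $r_k(\sigma')\le r_k(\sigma)$.

Fix a $\sigma'$-play, and let $h_i$ be the result of the last saturation before its $i$-th early move. For $i<j$, the history $h_j$ extends $h_i$ and has more early moves, so their types differ. The index sets in these types form a chain of proper subsets of $\{1,\dots,d\}$; they are proper because an early move is still to come. Such a chain has at most $d$ members, so the real play has at most $dN$ early moves. This gives $r_k(\sigma')\le dN$.

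In particular, only finitely many saturations occur. The real play thus shares an infinite suffix with the imaginary $\sigma$-play, and so it is fair. ∎

Let the *counter* $c_k$ be the number of $k$-requests since the last $k$-grant, or since the start if there has been no $k$-grant.

**Lemma 3.** *The server wins from $v$ if and only if he can keep all counters at most $dN$ forever.*

*Proof.* A play with bounded counters is fair. Conversely, suppose the server wins from $v$. He maintains a strategy $\sigma$ that wins from the current vertex and satisfies
$$c_k+r_k(\sigma)\le dN\qquad\text{for all }k.$$
Lemma 2 provides one initially. He follows $\sigma$ for one step, passes to its continuation, and applies Lemma 2 to that continuation.

If the step was a $k$-grant, then now $c_k=0$ and $r_k\le dN$. If it was not, then $c_k+r_k$ has not increased: a $k$-request adds one to $c_k$ but uses up one early $k$-request of $\sigma$, and Lemma 2 does not increase $r_k$. So the invariant is preserved. ∎

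The next lemma will supply the client's strategy.

**Lemma 4** (splitting). *Partition the edges leaving a client vertex $u$ into two nonempty sets, and let $H_1,H_2$ be the arenas in which $u$ keeps only the first or only the second set. If the server wins from $v$ in both $H_1$ and $H_2$, then he wins from $v$ in $H$.*

*Proof.* Let $\sigma_1,\sigma_2$ be his winning strategies. If no $\sigma_2$-play visits $u$, then $\sigma_2$ wins in $H$. Otherwise, a continuation $\tau$ of $\sigma_2$ wins from $u$ in $H_2$.

The server now keeps two histories. The first lies in $H_1$, starts at $v$ and follows $\sigma_1$. The second lies in $H_2$, starts at $u$ and follows $\tau$. Initially the first is active. Whenever the client chooses at $u$ an edge of $H_i$, history $i$ becomes active. Every move is appended to the active history, and the server plays as the corresponding strategy prescribes. This is well defined because the active history ends at the current vertex and the other ends at $u$.

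If the play has infinitely many $k$-requests, then one of the two histories receives infinitely many. That history grows into a fair play, so it also receives infinitely many $k$-grants. Hence the play in $H$ is fair. ∎

**Proposition 5.** *From each vertex $v$, either the server wins by remembering only the counters, or the client wins without memory. With $T=d^{d+1}MN^d$, the winning sets can be computed in time $O(T)$, and a winning strategy from $v$ in time $O(NT)$.*

*Proof.* Add the counters to the arena. The positions are the pairs $(u,c)$ with $c\in\{0,\dots,dN\}^d$, together with a position *overflow*, entered when a counter exceeds $dN$. There are at most $M(dN+1)^d\le 3M(dN)^d$ moves, so this graph can be built in time $O(T)$.

Run the usual backward search. Mark *overflow*, mark a client position once some move from it leads to a marked position, and mark a server position once all its moves do. By keeping a count of the remaining moves at each server position, the search takes linear time.

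From a marked position the client can force an overflow. From an unmarked position the server can keep the play unmarked forever. By Lemma 3, the server wins $H$ from $v$ exactly when $(v,0)$ is unmarked, and then he needs to remember only $c$.

Suppose the server does not win from $v$. We treat the client vertices $u$ in turn, and leave each with one outgoing edge while preserving this property.

Remove the edges leaving $u$ and start a fresh search. Put these edges back one at a time, resuming the search after each. Adding client moves never invalidates a mark, so this takes time $O(T)$ in total. Let $e$ be the first edge after whose return $(v,0)$ is marked. The server does not win when $u$ has the edges up to and including $e$. If any edges precede $e$, he wins when $u$ has only those. By Lemma 4, he does not win when $u$ has only $e$. Keep only $e$.

After at most $N$ rounds the client has no choices left. No fair play from $v$ remains, since the server could win by following it. The retained edges are therefore a memoryless winning strategy for the client. ∎

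## 3. Proof of Theorem 1(a)

Let the client be player 1 in the DNF case and player 2 in the CNF case. The client's objective is then a union of $d$ *terms*, each an intersection of $n$ atoms or complements of atoms. We express each term by one pair of requests and grants.

For a given atom, call a number *good* if it is $\sim0$, and call an edge good if its weight is good. Since there are finitely many weights, all infima and suprema are attained.

**Monitors.** For a $\mathsf{WMP}(\lambda)$ atom, cut the play greedily into blocks, ending a block as soon as its sum is good. A deterministic *monitor* stores the sum and length $(s,\ell)$ of the unfinished block, initially $(0,0)$. On reading a weight $x$ it moves to
$$\begin{cases}(0,0)&\text{if }s+x\text{ is good},\\ (s+x,\ell+1)&\text{if }s+x\text{ is not good and }\ell+1<\lambda,\\ \bot&\text{otherwise},\end{cases}$$
where $\bot$ is absorbing. It has at most $2+\sum_{\ell=1}^{\lambda-1}(\ell W+1)\le K$ states.

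The atom holds exactly when $\bot$ is never reached. If $\bot$ is reached, the atom fails at the first position of the unfinished block. If not, every block has length at most $\lambda$, a good sum, and proper prefixes of sum at most $0$. Every nonempty suffix of a block then has a good sum, so the atom holds at every position.

An $\mathsf{Inf}$ atom is the case $\lambda=1$. A $\mathsf{Sup}$ atom gets a two-state monitor that enters an absorbing state $\bot$ at the first good edge; this atom holds exactly when $\bot$ is reached. The $\mathsf{LimInf}$ and $\mathsf{LimSup}$ atoms need no monitor. Take the product of the arena with all the monitors.

**One pair per term.** For a set $F$ of edges, write $\mathrm{Fin}(F)$ for "$F$ is used finitely often" and $\mathrm{Rec}(F)$ for its negation.

A $\mathsf{LimSup}$ atom is $\mathrm{Rec}(\text{good edges})$, and a $\mathsf{LimInf}$ atom is $\mathrm{Fin}(\text{edges that are not good})$. Since $\bot$ is absorbing, "$\bot$ is never reached" is $\mathrm{Fin}(\text{edges taken in state }\bot)$, and "$\bot$ is reached" is $\mathrm{Fin}(\text{edges taken in other states})$. Using $\mathrm{Fin}(F)\cap\mathrm{Fin}(F')=\mathrm{Fin}(F\cup F')$, term $k$ takes the form
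$$\mathrm{Fin}(G_k)\cap\mathrm{Rec}(F_0)\cap\dots\cap\mathrm{Rec}(F_{b-1}),$$
where the $b$ conditions $\mathrm{Rec}(F_i)$ come from atoms without monitors.

If $b\ge1$, add to the product a pointer $p$ modulo $b$, initially $0$. A move is a *hit* if it lies in $F_p$, and each hit increments $p$. If $b=0$, every move is a hit. Let the $k$-grants be the edges of $G_k$, and let the $k$-requests be the hits outside $G_k$. Term $k$ holds exactly when there are infinitely many $k$-requests and finitely many $k$-grants.

Call the resulting arena $H$. Monitors and pointers are deterministic, so plays and strategies from an original vertex correspond to those from its copy in $H$ with initial monitor and pointer states. The client wins exactly the unfair plays, so Proposition 5 applies.

**Bounds.** Each term contributes at most $K^{n-b}\max(b,1)\le K^n$ states. We may therefore take
$$N=|V|K^{nd},\qquad M=|E|K^{nd},$$
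and $H$ is built in time $O(ndM)\subseteq O(NM)$.

In the original game the winner remembers the current vertex of $H$ and, if he is the server, the counters. This takes $O(N(dN)^d)$ memory states, which is exponential in the input size.

The winning sets are computed in time
$$O(T)=O\big(d^{d+1}\,|V|^d\,|E|\,K^{nd(d+1)}\big).$$
For $d=1$ this is the claimed bound for intersections. A winning strategy is computed in time
$$O(NT)=O\big(d^{d+1}\,|V|^{d+1}\,|E|\,K^{nd(d+2)}\big).$$
If $n\ge2$, then $d^{d+1}\le2^{d(d+1)}\le n^{d(d+2)}$, which gives the bound in (a). If $n=1$, then $\Omega$ is a plain union or intersection of $d$ atoms. Reading it in the other normal form exchanges $n$ and $d$ and gives time $O(|V|^2|E|K^{3d})$, again within the bound. ∎

## 4. Lower bounds

An intersection is both a DNF and a CNF, so the following constructions cover both forms.

### Proof of Theorem 1(b)

Membership in EXPTIME follows from (a). For hardness we use countdown games.

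A *countdown game* has a finite set $S$ of states, transitions $(s,a,s')$ with positive integer durations $a$, and an initial configuration $(s_0,c)$. Numbers are in binary. In configuration $(s,r)$, player 1 wins if $r=0$. Otherwise he chooses a duration $a\le r$ of some transition leaving $s$, and loses if there is none. Player 2 then chooses a transition $(s,a,s')$, and play continues from $(s',r-a)$. Deciding the winner is EXPTIME-complete [14].

Build an arena with player 1 vertices $S\cup\{\mathit{start},\mathit{stop}\}$ and a player 2 vertex $[s,a]$ for each duration $a$ leaving $s$. The edges are as follows.

| Edge | Weight |
|---|---|
| $\mathit{start}\to s_0$ | $(-c,\,-1)$ |
| $s\to[s,a]$ | $(a,\,-a)$ |
| $[s,a]\to s'$, for each transition $(s,a,s')$ | $(0,\,0)$ |
| $s\to\mathit{stop}$, for each $s\in S$ | $(0,\,c+1)$ |
| $\mathit{stop}\to\mathit{stop}$ | $(0,\,0)$ |

The objective is $\mathsf{WMP}(2c+2)\ge0$ in both dimensions. We claim that a play from $\mathit{start}$ satisfies it exactly when it reaches $\mathit{stop}$ and the chosen durations have total $A=c$.

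Suppose the objective holds, and consider position $0$. In dimension 2 all partial sums are negative before $\mathit{stop}$ is reached, and equal $c-A$ afterwards. So $\mathit{stop}$ is reached and $A\le c$. In dimension 1 all partial sums are at most $A-c$, so $A\ge c$.

Conversely, suppose the play reaches $\mathit{stop}$ with $A=c$. It does so within $2c+2$ edges. From every earlier position, the sum up to that moment is nonnegative in both dimensions, and all later weights are zero. This proves the claim.

Thus player 1 wins from $\mathit{start}$ exactly when he wins the countdown game. ∎

### Proof of Theorem 1(c)

Use $2m$ dimensions $(i,b)$, with $1\le i\le m$ and $b\in\{0,1\}$, and require $\mathsf{Sup}\ge0$ in all of them. An edge has weight $0$ in the dimensions it *covers* and $-1$ elsewhere. Let $P$ be either player and $Q$ the other. The arena has $O(m)$ vertices and three phases.

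1. Player $Q$ writes a word $x\in\{0,1\}^m$ by passing through a chain of $m$ two-way choices. Choice $x_i$ covers $(i,x_i)$.
2. Player $P$ writes $y\in\{0,1\}^m$ on a second such chain. Choice $y_i$ covers $(i,y_i)$.
3. Player $Q$ chooses an index $i$ by taking an edge that covers every dimension except $(i,0)$ and $(i,1)$. This edge leads to a sink $z_i$ whose loop covers nothing.

Player 1 wins exactly when $x_i\ne y_i$. If $P$ is player 1, he can guarantee a win by writing the complement of $x$, and in no other way. If $P$ is player 2, he can guarantee a win by copying $x$, and in no other way.

In both cases $P$ wins, and he must answer different words $x$ with different words $y$. His answer is determined by his memory state at the first vertex of the second chain. He therefore needs at least $2^m$ memory states. ∎

## References

1. V. Bruyère, Q. Hautem, J.-F. Raskin. On the complexity of heterogeneous multidimensional quantitative games. arXiv:1511.08334, 2015. Conference version: CONCUR 2016, LIPIcs 59, 11:1–11:15.
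2. D. A. Martin. Borel determinacy. *Annals of Mathematics* 102, 1975.
3. N. Piterman, A. Pnueli. Faster solutions of Rabin and Streett games. LICS 2006.
4. K. Chatterjee, L. Doyen, M. Randour, J.-F. Raskin. Looking at mean-payoff and total-payoff through windows. *Information and Computation* 242, 2015.
5. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.
6. F. Horn. Streett games on finite graphs. Workshop on Games in Design and Verification, 2005.
7. R. Majumdar, I. Sağlam, K. S. Thejaswini. Rabin games and colourful universal trees. TACAS 2024.
8. D. Hausmann, M. Jurdziński, N. Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.
9. T. Brázdil, K. Chatterjee, A. Kučera, P. Novotný. Efficient controller synthesis for consumption games with multiple resource types. CAV 2012; arXiv:1202.0796.
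10. J. Bernet, D. Janin, I. Walukiewicz. Permissive strategies: from parity games to safety games. *RAIRO Theoretical Informatics and Applications* 36, 2002.
11. H. Gimbert, W. Zielonka. When can you play positionally? MFCS 2004.
12. E. Kopczyński. Half-positional determinacy of infinite games. ICALP 2006.
13. N. Fijalkow, F. Horn. The surprizing complexity of generalized reachability games. arXiv:1010.2420.
14. M. Jurdziński, J. Sproston, F. Laroussinie. Model checking probabilistic timed automata with one or two clocks. *Logical Methods in Computer Science* 4(3), 2008.
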